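\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title[Propagation of chaos for compound Poisson particles]
{A short proof of propagation of chaos for the compound Poisson
approximation of McKean--Vlasov SDEs}
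\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Zhang showed that particle systems driven by compound Poisson processes
approximate McKean--Vlasov SDEs with stable or Brownian noise, when the
coefficients are continuous, the drift has polynomial growth, and the limiting
martingale problem has a unique solution. We give one short proof for both
kinds of noise. The a priori bounds come from the parallelogram law applied to
a single step of the scheme, and the limit is identified by a finite covering
argument. If the interaction kernel is bounded in its second variable, the
initial data need no moments. For kernels of linear growth we assume uniform
integrability, and an example shows that this assumption cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\alpha\in(0,2]$, and let $L^{(\alpha)}$ be a symmetric $\alpha$-stable
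process in $\mR^d$, which is a Brownian motion when $\alpha=2$. We are
concerned with McKean--Vlasov equations such as
\begin{equation}\label{SDE}
\dif X_t=\sigma[t,X_{t-},\mu_t]\,\dif L^{(\alpha)}_t+b[t,X_t,\mu_t]\,\dif t,
\qquad \mu_t=\mathrm{Law}(X_t).
\end{equation}
Here and below, square brackets mean that a kernel has been integrated in its
variable $y$, as in $b[t,x,\mu]:=\int b(t,x,y)\mu(\dif y)$.

For Lipschitz coefficients, the convergence of particle systems to \eqref{SDE}
is proved by coupling; see \cite{Sz} for Brownian noise and \cite{Ca,EJ} for
L\'evy noise. When the coefficients are only continuous and uniqueness is a
hypothesis, one uses compactness and martingale problems instead (see
\cite{Ga,Me,Sz}).

\subsection{Compound Poisson particle approximation}
Zhang \cite{Zh} introduced a fully discrete system of $N$ particles for
\eqref{SDE}. Each particle has its own Poisson clock of rate $N$. When the clock
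rings, the particle makes a symmetric random step together with a drift step,
which is tamed in the manner of \cite{HJK}. The main result of \cite{Zh} is
propagation of chaos: if the initial data are exchangeable and chaotic, and the
limiting equation has a unique martingale solution $\mP_0$, then for every $k$,
\begin{equation}\label{chaos}
\mathrm{Law}(X^{N,1},\dots,X^{N,k})\Rightarrow\mP_0^{\otimes k},
\qquad N\to\infty.
\end{equation}
This is \cite[Theorem 5.5]{Zh} for $\alpha<2$ and kernels bounded in $y$, and
\cite[Theorem 5.13]{Zh} for Brownian noise and kernels of linear growth in $y$.

Theorem \ref{main} below proves \eqref{chaos} in both cases, under assumptions
on the coefficients and the noise that are implied by those of \cite{Zh}. The
second statement needs one correction. It is printed with no integrability
condition on the initial data, and in that form it is false (Remark
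\ref{counter}). The argument in \cite{Zh} uses bounded initial moments of order
at least two. We use only uniform integrability. The other results of
\cite{Zh}, such as the rates of convergence, are not considered here.

\subsection{Method of proof}
In \cite{Zh}, the generator is applied to powers of $1+|x|^2$ and estimated by
Taylor and H\"older expansions, with small and large jumps treated separately.
A stochastic Gronwall inequality then gives moment bounds, and a second
splitting of the jumps gives tightness. Finally one identifies the limit laws of
the random empirical measure. Each kind of noise has its own chain of lemmas.
Our proof also rests on compactness, but it is shortened in three places.

First, a step has the form $a+h$ with $h$ symmetric, and
$$
\tfrac12\big(|x+a+h|^2+|x+a-h|^2\big)=|x+a|^2+|h|^2 .
$$
Both a priori bounds follow from this identity and the maximal inequality for
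nonnegative supermartingales. Taking logarithms controls one particle, for every
$\alpha$. Summing over the particles, with weights fixed by their initial
positions, controls an unbounded interaction. No Lyapunov function is
differentiated.

Second, the generators are uniformly bounded on each $f\in C^2_c$. This one
bound, used for $f$ and $f^2$, gives both Aldous' condition and the vanishing of
the averaged martingales.

Third, every path law in a suitable compact set that is not a solution has a
neighborhood which the empirical measure avoids with high probability. Finitely
many such neighborhoods suffice. Thus we do not extract a random limit, and we
need no countable family of test functions or common null set.

Several of these tools are borrowed. The function $\log(1+|x|^2)$ is used for
nonlocal operators by R\"ockner, Xie and Zhang \cite{RXZ}, who estimate it by
Taylor's formula. For tightness from bounded generators see
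\cite[Section 3.9]{EK} and K\"uhn \cite{Ku}; Lemma \ref{gen}(iii) follows her
way of treating points far from the support. Restricting the marginals to a
sublevel set of a moment is as in \cite{Ga}. The functional \eqref{F} and its
variance bound are the usual ones of the martingale method \cite{Me}, and they
also appear in \cite{Zh}. The covering argument is modeled on the proof of large
deviation upper bounds for compact sets \cite{DZ}. No result of \cite{Zh} is
used.

\subsection{Organization of the paper and notations}
Section 2 defines the scheme and estimates its generator. Section 3 proves
tightness, and Section 4 proves \eqref{chaos}. Two textbook facts about the
Skorokhod space are stated in the Appendix. We use the following notations.
\begin{itemize}
\item $\jb{x}:=(1+|x|^2)^{1/2}$ and $V(x):=\log(1+|x|^2)$.
\item $\Delta_vf(x):=\frac12\big(f(x+v)+f(x-v)\big)-f(x)$.
\item $\cP(E)$: probability measures on $E$, with the weak topology.
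\item $\mD$: c\`adl\`ag paths $w:\mR_+\to\mR^d$, with the Skorokhod topology.
\item $\eta_t$: the law of $w_t$ under $\eta\in\cP(\mD)$.
\item $C$: a constant independent of $N$, not the same at each occurrence.
\end{itemize}

\section{The particle system and its generator}

Fix $\alpha\in(0,2]$ and $\theta\in\{0,1\}$, with $\theta=0$ if $\alpha<2$. The
value $\theta=0$ corresponds to kernels bounded in $y$, and in that case every
term with a factor $\theta$ is read as zero. As in \cite{Zh}, the noise
coefficient may be nonlinear in the noise variable $z$; equation \eqref{SDE}
corresponds to $\sigma(t,x,y)z$. The following assumptions are in force
throughout.

\medskip\noindent
$(\mathbf H_\nu)$ The measure $\nu\in\cP(\mR^d)$ is symmetric. If $\alpha=2$,
it has a finite second moment. If $\alpha<2$, then
\begin{equation}\label{tail}
\nu(|z|>\lambda)\le C\lambda^{-\alpha},\qquad\lambda>0,
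\end{equation}
and for some L\'evy measure $\nu_0$ and some $\beta_0\in[0,1]$,
\begin{equation}\label{levy}
\lim_{\eps\to0}\,\sup_G\Big|\frac1\eps\int G(\eps^{1/\alpha}z)\nu(\dif z)
-\int G(z)\nu_0(\dif z)\Big|=0.
\end{equation}
The supremum is over Borel functions with $|G(z)|\le1\wedge|z|^2$ and
$|G(z)-G(z')|\le(1\wedge|z-z'|)^{\beta_0}$. By Chebyshev's inequality,
\eqref{tail} also holds when $\alpha=2$.

\medskip\noindent
$(\mathbf H_{\sigma,b})$ The $\mR^d$-valued functions $\sigma(t,x,y,z)$,
$b_1(t,x,y)$ and $b_2(t,x,y)$ are Borel. The functions $\sigma$ and
$b:=b_1+b_2$ are continuous in $(x,y)$, and $\sigma$ is odd in $z$. For some
$\kappa>0$ and $m\ge1$,
\begin{gather*}
|\sigma|\le\kappa(\jb x+\theta\jb y)|z|,\qquad
|b_2|\le\kappa(\jb x+\theta\jb y),\\
|b_1|\le\kappa\jb x^m,\qquad x\cdot b_1\le\kappa\jb x^2 .
\end{gather*}
If $\alpha<2$, then in addition
\begin{equation}\label{holder}
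|\sigma(t,x,y,z)-\sigma(t,x,y,z')|\le\kappa\jb x|z-z'|^{\beta_0},
\qquad |z-z'|\le1.
\end{equation}

\medskip\noindent
$(\mathbf H_0)$ The vector $(X^{N,1}_0,\dots,X^{N,N}_0)$ is exchangeable, and
for every $k$ the law of its first $k$ components converges weakly to
$\mu_0^{\otimes k}$. If $\theta=1$, the sequence $(X^{N,1}_0)_{N\ge1}$ is
uniformly integrable.

\medskip

Let $\eps=\eps_N\in(0,1]$ be any sequence tending to zero; in \cite{Zh} it is
$1/N$. The drift step and the random step at $(t,x,\mu)$ are
\begin{align*}
a=a_N(t,x,\mu)&:=\eps\int\Big(\frac{b_1}{1+\sqrt\eps\,|b_1|^{1-1/m}}+b_2\Big)
(t,x,y)\,\mu(\dif y),\\
h(z)=h_N(t,x,\mu,z)&:=
\begin{cases}
\sigma[t,x,\mu,\eps^{1/\alpha}z],&\alpha<2,\\
\sqrt\eps\,\sigma[t,x,\mu,z],&\alpha=2.
\end{cases}
\end{align*}
Let $\cH^{N,1},\dots,\cH^{N,N}$ be Poisson random measures with intensity
$\eps^{-1}\dif t\,\nu(\dif z)$, independent of each other and of the initial
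data. The particles solve
\begin{equation}\label{system}
X^{N,i}_t=X^{N,i}_0+\int_0^t\!\!\int\Big(a_N(r,X^{N,i}_{r-},\mu^N_{r-})
+h_N(r,X^{N,i}_{r-},\mu^N_{r-},z)\Big)\cH^{N,i}(\dif r,\dif z),
\end{equation}
where $\mu^N_r$ is the marginal at time $r$ of the empirical measure
$$
\Pi_N:=\frac1N\sum_{i=1}^N\delta_{X^{N,i}}\in\cP(\mD).
$$
The system is solved from one jump to the next, so its paths are exchangeable
step functions. We often write $X^i$ for $X^{N,i}$. The generator of one particle
and its expected limit are
\begin{align*}
\sL^N_{t,\mu}f(x)&:=\frac1\eps\int\big(f(x+a+h(z))-f(x)\big)\nu(\dif z),\\
\sL_{t,\mu}f(x)&:=b[t,x,\mu]\cdot\nabla f(x)+
\begin{cases}
\int\Delta_{\sigma[t,x,\mu,z]}f(x)\,\nu_0(\dif z),&\alpha<2,\\[2pt]
\frac12\int\sigma[t,x,\mu,z]\cdot\nabla^2f(x)\sigma[t,x,\mu,z]\,\nu(\dif z),
&\alpha=2.
\end{cases}
\end{align*}

\begin{definition}
A measure $\eta\in\cP(\mD)$ is a \emph{martingale solution} if $\eta_0=\mu_0$
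and, for every $f\in C^2_c(\mR^d)$,
\begin{equation}\label{mp}
f(w_t)-f(w_0)-\int_0^t\sL_{r,\eta_r}f(w_r)\,\dif r
\end{equation}
is a local martingale under $\eta$ for the right-continuous canonical
filtration. If $\theta=1$, the marginals $\eta_r$ are understood to have finite
first moments, so that the coefficients are defined.
\end{definition}

We start with the size of one step.

\begin{lemma}\label{step}
Put $\rho:=\jb x+\theta\int\jb y\mu(\dif y)$. Then
\begin{equation}\label{size}
|a|\le C\sqrt\eps\,\rho,\qquad |h(z)|\le\kappa\rho\,\eps^{1/\alpha}|z|,
\end{equation}
and
\begin{equation}\label{para}
\tfrac12\big(\jb{x+a+h(z)}^2+\jb{x+a-h(z)}^2\big)
\le\jb x^2+C\rho^2\big(\eps+\eps^{2/\alpha}|z|^2\big).
\end{equation}
Moreover, for every $c>0$,
\begin{equation}\label{log}
\sup_{0<\eps\le1}\frac1\eps\int\log\big(1+c\,\eps^{2/\alpha}|z|^2\big)
\nu(\dif z)<\infty.
\end{equation}
\end{lemma}

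\begin{proof}
Since $\eps|b_1|/(1+\sqrt\eps|b_1|^{1-1/m})\le\sqrt\eps|b_1|^{1/m}$, the growth
conditions give \eqref{size}. They also give $x\cdot a\le C\eps\rho^2$. This
proves \eqref{para}, whose left side equals
$\jb x^2+2x\cdot a+|a|^2+|h(z)|^2$. For $\alpha=2$, \eqref{log} follows from
$\log(1+u)\le u$. For $\alpha<2$, by \eqref{tail} the expression in \eqref{log}
is
$$
\int_0^\infty\frac{c}{1+cu}\,\frac{\nu(\eps^{2/\alpha}|z|^2>u)}{\eps}\,\dif u
\le C\int_0^\infty\frac{c\,u^{-\alpha/2}}{1+cu}\,\dif u<\infty.\qedhere
$$
\end{proof}

Next we fix the sets of measures on which the estimates will be uniform. If
$\theta=0$, put $\cP_R:=\cP(\mR^d)$ for all $R>0$. If $\theta=1$, we use a de la
Vall\'ee Poussin function. The variables $Y_N:=\jb{X^{N,1}_0}$ are uniformly
integrable, so there are $\lambda_k\ge2^k$ with
$\sup_N\mE[Y_N\wedge(Y_N^2/\lambda_k)]\le2^{-k}$ for $k\ge1$. With
$\lambda_0:=1$, put
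$$
\Phi(u):=\sum_{k\ge0}u\wedge\frac{u^2}{\lambda_k}\quad(u\ge1),\qquad
\cP_R:=\Big\{\mu:\int\Phi(\jb y)\mu(\dif y)\le R\Big\}.
$$
The function $\Phi$ is continuous and increasing, $\Phi(u)/u^2$ is
nonincreasing, and
\begin{equation}\label{Phi}
u\le\Phi(u)\le2u^2,\qquad\lim_{u\to\infty}\Phi(u)/u=\infty,\qquad
\sup_N\mE\Phi(Y_N)<\infty.
\end{equation}
In both cases $\cP_R$ is closed, and $\rho\le(1+R)\jb x$ for $\mu\in\cP_R$.

\begin{lemma}\label{gen}
Fix $R>0$ and $f\in C^2_c(\mR^d)$. Uniformly in $t\ge0$ and $\mu\in\cP_R$:
\begin{enumerate}
\item[(i)] $\sL^N_{t,\mu}V\le C$ on $\mR^d$ for all $N$;
\item[(ii)] $\sL^N_{t,\mu}f\to\sL_{t,\mu}f$ uniformly on bounded sets;
\item[(iii)] $|\sL^N_{t,\mu}f|+|\sL_{t,\mu}f|\le C$ on $\mR^d$ for all large
$N$.
\end{enumerate}
Furthermore,
\begin{enumerate}
\item[(iv)] for each $t$, the map $(x,\mu)\mapsto\sL_{t,\mu}f(x)$ is continuous
on $\mR^d\times\cP_R$.
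\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $h$ is odd and $\nu$ is symmetric, we may average the integrand of
$\sL^N_{t,\mu}V$ over $\pm h(z)$. Concavity of the logarithm and \eqref{para}
give
$$
\sL^N_{t,\mu}V(x)\le\frac1\eps\int
\log\big(1+C\eps+C\eps^{2/\alpha}|z|^2\big)\nu(\dif z).
$$
Now use $\log(1+C\eps+u)\le C\eps+\log(1+u)$ and \eqref{log}.

(ii) Let $|x|\le\ell$. Then $|b[t,x,\mu]|\le C$ and
$|\sigma[t,x,\mu,z]|\le C|z|$. Also
$$
\big|a/\eps-b[t,x,\mu]\big|\le\sqrt\eps\,\sup_y|b_1(t,x,y)|^{2-1/m}
\le C\sqrt\eps,
$$
and so $|a|\le C\eps$. Put $f_a:=f(\cdot+a)-f$. By symmetry,
\begin{equation}\label{split}
\sL^N_{t,\mu}f(x)=\frac{f_a(x)}\eps
+\frac1\eps\int\Delta_{h(z)}f_a(x)\nu(\dif z)
+\frac1\eps\int\Delta_{h(z)}f(x)\nu(\dif z).
\end{equation}
The first term is $b[t,x,\mu]\cdot\nabla f(x)+O(\sqrt\eps)$. For any
$\varphi\in C^2_b$,
\begin{equation}\label{second}
|\Delta_v\varphi|\le2\|\varphi\|_{C^2_b}(1\wedge|v|^2)
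\le4\|\varphi\|_{C^2_b}\log(1+|v|^2).
\end{equation}
By \eqref{size} and \eqref{log}, the third term of \eqref{split} is therefore
bounded, and the second is $O(\|f_a\|_{C^2_b})$. The latter tends to zero
because $f,\nabla f,\nabla^2f$ are uniformly continuous.

It remains to compare the third term with the integral in $\sL_{t,\mu}f(x)$. If
$\alpha<2$, apply \eqref{levy} to $G(z):=C^{-1}\Delta_{\sigma[t,x,\mu,z]}f(x)$.
This function is admissible for large $C$, by \eqref{second} and
\eqref{holder}; for $|z-z'|>1$ it is enough that $f$ is bounded. If $\alpha=2$,
let $\omega$ be the modulus of continuity of $\nabla^2f$, which is bounded. By
Taylor's formula the difference is at most
$C\int|z|^2\omega(C\sqrt\eps|z|)\nu(\dif z)$, and this tends to zero by
dominated convergence.

(iii) Choose $\ell$ so that, whenever $|x|>\ell$, $f$ vanishes on the closed
ball with center $x$ and radius $\jb x/2$. For $|x|\le\ell$ we have just bounded
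each term of \eqref{split}. For large $N$ we have $|a|\le\jb x/4$ for all $x$.
Hence for $|x|>\ell$, by \eqref{size} and \eqref{tail},
$$
|\sL^N_{t,\mu}f(x)|\le\frac{\|f\|_\infty}\eps\,\nu\big(|h(z)|>\jb x/4\big)
\le\frac{\|f\|_\infty}\eps\,\nu\big(C\eps^{1/\alpha}|z|>1\big)\le C.
$$
By (ii) the bound passes to $\sL_{t,\mu}f$.

(iv) Let $(x_n,\mu_n)\to(x,\mu)$ in $\mR^d\times\cP_R$. The continuous functions
$b(t,x_n,\cdot)$ converge locally uniformly to $b(t,x,\cdot)$. They are dominated
by $C(1+\theta\jb y)$, which is uniformly integrable with respect to $(\mu_n)$ by
\eqref{Phi}. So $b[t,x_n,\mu_n]\to b[t,x,\mu]$, and likewise
$\sigma[t,x_n,\mu_n,z]\to\sigma[t,x,\mu,z]$ for each $z$. Now use dominated
convergence in $z$, with majorant $C(1\wedge|z|^2)$ if $\alpha<2$ and $C|z|^2$
if $\alpha=2$.
\end{proof}

\section{Tightness of the empirical measures}

Compensating the jumps in \eqref{system} shows that
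\begin{equation}\label{ito}
M^{i,f}_t:=f(X^i_t)-f(X^i_0)-\int_0^t\sL^N_{r,\mu^N_r}f(X^i_r)\,\dif r
\end{equation}
is a local martingale for $f\in C^2_c$, for $f=V$, and, if $\alpha=2$, for
$f=\jb\cdot^2$. Indeed, the system visits finitely many configurations in
bounded time, so Lemma \ref{step} shows that the compensating integrals
converge absolutely. Define the stopping times
$$
\tau_R:=\inf\{t\ge0:\mu^N_t\notin\cP_R\}.
$$

\begin{lemma}\label{tau}
For every $T>0$, $\lim_{R\to\infty}\sup_N\mP(\tau_R\le T)=0$.
\end{lemma}

\begin{proof}
If $\theta=0$, then $\tau_R=\infty$. Let $\theta=1$, so that $\alpha=2$. Put
$$
q_i:=\frac{\Phi(\jb{X^i_0})}{\jb{X^i_0}^2},\qquad
Q_t:=\frac1N\sum_{i=1}^Nq_i\jb{X^i_t}^2 .
$$
By \eqref{Phi} we have $q_i\le2$, $1/q_i\le\Phi(\jb{X^i_0})$, $Q_0\ge1$ and
$\mE Q_0\le C$. The monotonicity of $\Phi(u)$ and of $\Phi(u)/u^2$ gives
$\Phi(u)\le\Phi(\jb{X^i_0})+q_iu^2$ for all $u\ge1$. This and the
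Cauchy--Schwarz inequality give, respectively,
\begin{equation}\label{Q}
\int\Phi(\jb y)\mu^N_t(\dif y)\le Q_0+Q_t,\qquad
\Big(\int\jb y\mu^N_t(\dif y)\Big)^2\le Q_0Q_t .
\end{equation}
Integrating \eqref{para} gives $\sL^N_{t,\mu}\jb\cdot^2(x)\le C\rho^2$. So the
drift of $Q_t$ is at most
$$
\frac CN\sum_{i=1}^Nq_i\big(\jb{X^i_t}^2+Q_0Q_t\big)\le C_1Q_0Q_t .
$$
Thus $Z_t:=\e^{-C_1Q_0t}Q_t/Q_0$ is a nonnegative local supermartingale with
$Z_0=1$. By the maximal and Markov inequalities, $\sup_tZ_t\le\lambda$ and
$Q_0\le\lambda$ outside an event of probability at most $C/\lambda$. When both
bounds hold, \eqref{Q} shows that $\tau_R>T$ for all
$R\ge\lambda+\lambda^2\e^{C_1\lambda T}$.
\end{proof}

For $f\in C^2_c$, the martingales $M^{1,f},\dots,M^{N,f}$ are orthogonal, because
they are integrals against independent compensated Poisson measures. The
predictable quadratic variation of $M^{i,f}$ has density
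$$
\frac1\eps\int\big(f(x+a+h(z))-f(x)\big)^2\nu(\dif z)
=\sL^N_{r,\mu}(f^2)(x)-2f(x)\sL^N_{r,\mu}f(x),
$$
evaluated at $(x,\mu)=(X^i_r,\mu^N_r)$. For large $N$ this is bounded before
$\tau_R$, by Lemma \ref{gen}(iii). Hence, for large $N$ and all bounded stopping
times $S\le S'$,
\begin{equation}\label{var}
\mE\big|M^{i,f}_{S'\wedge\tau_R}-M^{i,f}_{S\wedge\tau_R}\big|^2
\le C_{f,R}\,\mE(S'-S).
\end{equation}

\begin{lemma}\label{tight}
The laws of $X^{N,1}$ are tight on $\mD$, and for every $T>0$,
\begin{equation}\label{contain}
\lim_{\ell\to\infty}\sup_N\mP\Big(\sup_{t\le T}|X^{N,1}_t|>\ell\Big)=0.
\end{equation}
\end{lemma}

\begin{proof}
On the event $\{V(X^1_0)\le\lambda\}$, which is known at time zero, Lemma
\ref{gen}(i) gives
$$
0\le V(X^1_{t\wedge\tau_R})\le\lambda+C_RT+M^{1,V}_{t\wedge\tau_R},
\qquad t\le T.
$$
On this event the right side is a nonnegative local martingale on $[0,T]$. By
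the maximal inequality,
$$
\mP\Big(\sup_{t\le T}V(X^1_t)>\lambda^2\Big)
\le\mP(\tau_R\le T)+\mP\big(V(X^1_0)>\lambda\big)
+\frac{\lambda+C_RT}{\lambda^2}.
$$
The laws of $X^{N,1}_0$ are tight. Letting $\lambda\to\infty$ and then
$R\to\infty$, we obtain \eqref{contain}.

Let $f\in C^2_c(\mR^d;\mR^d)$ satisfy $f(x)=x$ for $|x|\le\ell$, and let
$S\le S'\le(S+u)\wedge T$ be stopping times. Apply \eqref{ito}, Lemma
\ref{gen}(iii) and \eqref{var} to the components of $f$. For $\gamma>0$ and
large $N$, Chebyshev's inequality gives
$$
\mP\big(|X^1_{S'}-X^1_S|\ge\gamma\big)\le\frac{C_{f,R}(u^2+u)}{\gamma^2}
+\mP(\tau_R\le T)+\mP\Big(\sup_{t\le T}|X^1_t|>\ell\Big).
$$
Let $N\to\infty$, then $u\to0$, then $R,\ell\to\infty$. Tightness follows from
Proposition \ref{aldous}.
\end{proof}

\begin{lemma}\label{compact}
For every $\gamma>0$ there are a compact set $\cK\subset\cP(\mD)$ and numbers
$R_1,R_2,\dots$ such that $\sup_N\mP(\Pi_N\notin\cK)\le\gamma$ and
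\begin{equation}\label{K}
\eta_r\in\cP_{R_j}\quad\text{for all }\eta\in\cK,\ j\ge1\text{ and }0\le r<j.
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas \ref{tight} and \ref{tau}, there are compact sets $K_j\subset\mD$ and
numbers $R_j$ such that, for all $N$,
$$
j\,\mP(X^{N,1}\notin K_j)+\mP(\tau_{R_j}\le j)\le2^{-j}\gamma.
$$
Let $\cK$ consist of those $\eta$ which satisfy, for every $j$, both
$\eta(K_j^c)\le1/j$ and $\eta_r\in\cP_{R_j}$ for $r<j$. Since
$\mE\Pi_N(K_j^c)=\mP(X^{N,1}\notin K_j)$, Markov's inequality gives
$\mP(\Pi_N\notin\cK)\le\gamma$. By Prokhorov's theorem, $\cK$ is relatively
compact. It is also closed. The first condition passes to weak limits because
$K_j^c$ is open. The second passes to the limit for a dense set of $r$ by
Proposition \ref{eval}, and then for all $r<j$ by right continuity.
\end{proof}

\section{Propagation of chaos}

We first show that the empirical measure stays away from any given law that is
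not a solution.

\begin{lemma}\label{avoid}
Let $\cK$ be as in Lemma \ref{compact}. If $\eta\in\cK$ is not a martingale
solution, then it has a neighborhood $U$ in $\cK$ with $\mP(\Pi_N\in U)\to0$.
\end{lemma}

\begin{proof}
It suffices to find a Borel function $F$ on $\cK$ which is continuous and
nonzero at $\eta$, and which satisfies
\begin{equation}\label{vanish}
\mE\big[|F(\Pi_N)|;\ \Pi_N\in\cK\big]\to0.
\end{equation}
We can then take $U:=\{|F|>|F(\eta)|/2\}$.

If $\eta_0\ne\mu_0$, choose $g\in C_b(\mR^d)$ with $\mu_0(g)=0\ne\eta_0(g)$, and
let $F(\zeta):=\zeta_0(g)$. This function is continuous, and
$\mE F(\Pi_N)^2\to0$ by $(\mathbf H_0)$ with $k=2$.

Otherwise, \eqref{mp} is not a martingale under $\eta$ for some $f\in C^2_c$.
This process is right-continuous, and it is bounded on bounded time intervals by
\eqref{K} and Lemma \ref{gen}(iii). So it is not a martingale for the natural
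filtration either. By the monotone class theorem, there are times
$s_1\le\dots\le s_n\le s<t$ and $g\in C_b(\mR^{nd})$ such that
\begin{equation}\label{F}
F(\zeta):=\int_{\mD}g(w_{s_1},\dots,w_{s_n})
\Big(f(w_t)-f(w_s)-\int_s^t\sL_{r,\zeta_r}f(w_r)\,\dif r\Big)\zeta(\dif w)
\end{equation}
is nonzero at $\zeta=\eta$. By right continuity this remains true when all the
times are shifted slightly to the right. We may therefore assume that none of
them lies in the countable set $J(\eta)$ of Proposition \ref{eval}. Fix an
integer $j>t$ and put $R:=R_j$.

To check continuity at $\eta$, let $\zeta^k\to\eta$ in $\cK$. By Skorokhod's
representation theorem, there are random paths $W^k$ and $W$ with these laws
such that $W^k\to W$ almost surely. For $r\notin J(\eta)$ we have $W^k_r\to W_r$
almost surely and $\zeta^k_r\to\eta_r$. Parts (iii) and (iv) of Lemma \ref{gen}
and bounded convergence give $F(\zeta^k)\to F(\eta)$.

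To check \eqref{vanish}, put $g_i:=g(X^i_{s_1},\dots,X^i_{s_n})$. On
$\{\Pi_N\in\cK\}$ we have $\tau_R>t$ by \eqref{K}, and hence
\begin{align*}
F(\Pi_N)={}&\frac1N\sum_{i=1}^Ng_i
\big(M^{i,f}_{t\wedge\tau_R}-M^{i,f}_{s\wedge\tau_R}\big)\\
&+\frac1N\sum_{i=1}^Ng_i\int_{s\wedge\tau_R}^{t\wedge\tau_R}
\big(\sL^N_{r,\mu^N_r}f-\sL_{r,\mu^N_r}f\big)(X^i_r)\,\dif r .
\end{align*}
We estimate both averages on the whole probability space, for large $N$. The
$g_i$ are bounded and known at time $s$. By orthogonality and \eqref{var}, the
first average has second moment at most $C/N$. By exchangeability and Lemma
\ref{gen}(iii), the $L^1$-norm of the second is at most
$$
C\sup_{r\ge0,\ |x|\le\ell,\ \mu\in\cP_R}
\big|\sL^N_{r,\mu}f(x)-\sL_{r,\mu}f(x)\big|
+C\,\mP\Big(\sup_{r\le t}|X^1_r|>\ell\Big),
$$
with $C$ independent of $\ell$. Let $N\to\infty$ and then $\ell\to\infty$. Lemma
\ref{gen}(ii) and \eqref{contain} give \eqref{vanish}.
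\end{proof}

The main result now follows by compactness.

\begin{theorem}\label{main}
Assume $(\mathbf H_\nu)$, $(\mathbf H_{\sigma,b})$ and $(\mathbf H_0)$, and
suppose that there is a unique martingale solution $\mP_0$. Then
$\Pi_N\to\mP_0$ in probability, and for every $k\ge1$,
$$
\mathrm{Law}(X^{N,1},\dots,X^{N,k})\Rightarrow\mP_0^{\otimes k}
\quad\text{on }\mD^k\text{ as }N\to\infty.
$$
\end{theorem}

\begin{proof}
Let $O$ be an open neighborhood of $\mP_0$. Given $\gamma>0$, take $\cK$ from
Lemma \ref{compact}. The compact set $\cK\setminus O$ contains no martingale
solution, so finitely many of the neighborhoods from Lemma \ref{avoid} cover it.
Hence $\limsup_N\mP(\Pi_N\notin O)\le\gamma$, which proves the first claim.

Let $\Psi\in C_b(\mD^k)$. The proportion of $k$-tuples in $\{1,\dots,N\}^k$ with
a repeated index is at most $k^2/(2N)$. By exchangeability,
$$
\big|\mE\Psi(X^{N,1},\dots,X^{N,k})-\mE\,\Pi_N^{\otimes k}(\Psi)\big|
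\le k^2\|\Psi\|_\infty/N.
$$
Since $\zeta\mapsto\zeta^{\otimes k}(\Psi)$ is bounded and continuous,
$\mE\,\Pi_N^{\otimes k}(\Psi)\to\mP_0^{\otimes k}(\Psi)$.
\end{proof}

\begin{remark}
The results of \cite{Zh} are obtained by the following choices.
\begin{itemize}
\item Theorem 5.5: $\alpha<2$, $\theta=0$, $b_2=0$ and $\eps=1/N$.
\item Theorem 5.13, for uniformly integrable initial data: $\alpha=2$,
$\theta=1$, $b_1$ independent of $y$ and $\eps=1/N$. There $\nu$ is assumed to
have a moment of order greater than two.
\item The convergence in Theorem 3.16, where there is no interaction:
$\theta=0$, $b_2=0$, coefficients independent of $y$, i.i.d.\ initial data for
each $N$, and an arbitrary sequence $\eps_N\to0$.
\end{itemize}
In each case the hypotheses of \cite{Zh} on $\nu$, $\sigma$ and $b$ imply ours.
There \eqref{levy} is required with a polynomial rate, and the upper bound for
$x\cdot b_1$ contains an additional negative multiple of $|x|^{m+1}$. Also,
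\eqref{holder} is required for all $z,z'$, with $1\wedge|z-z'|$ in place of
$|z-z'|$.
\end{remark}

\begin{remark}\label{counter}
When $\theta=1$, uniform integrability cannot be dropped, or even replaced by
boundedness in $L^1$. Take $d=1$, $\eps=1/N$, $\sigma=0$, $b_1=0$ and
$b_2(t,x,y)=y$. These coefficients are allowed in \cite[Theorem 5.13]{Zh}, with
$m=1$ and $\kappa_4=-\kappa_5=1$ in the notation used there. A martingale
solution with $\mu_0=\delta_0$ is carried by the path
$w_t=\int_0^t\bar\eta_r\,\dif r$, where $\bar\eta_r$ is the mean of $\eta_r$.
Thus $\bar\eta_t=\int_0^t\bar\eta_r\,\dif r$, and the only solution is the zero
path.

Now start one uniformly chosen particle at the point $N$ and all the others at
$0$. These data are exchangeable, their first $k$ components vanish with
probability $1-k/N$, and $\mE|X^{N,1}_0|=1$. The empirical mean starts at $1$
and never decreases, so every jump is at least $1/N$. Hence $X^{N,1}_1$ is at
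least $1/N$ times a Poisson variable of mean $N$, and
$\mP(X^{N,1}_1\ge1/2)\to1$. Therefore \eqref{chaos} fails.
\end{remark}

\section{Appendix: The Skorokhod space}

The first fact is Aldous' criterion, in the form of
\cite[Theorem VI.4.5]{JS}.

\begin{proposition}\label{aldous}
Let $Y^N$ be adapted c\`adl\`ag processes in $\mR^d$. Suppose that for all
$T,\gamma>0$,
\begin{gather*}
\lim_{\ell\to\infty}\limsup_{N\to\infty}
\mP\Big(\sup_{t\le T}|Y^N_t|>\ell\Big)=0,\\
\lim_{u\to0}\limsup_{N\to\infty}\sup_{S,S'}
\mP\big(|Y^N_{S'}-Y^N_S|\ge\gamma\big)=0,
\end{gather*}
where $S,S'$ range over stopping times with $S\le S'\le(S+u)\wedge T$. Then the
laws of $Y^N$ are tight on $\mD$.
\end{proposition}

The second concerns evaluation at a fixed time; see
\cite[Chapter 3, Proposition 5.2, Lemma 7.7 and Theorem 7.8]{EK}.

\begin{proposition}\label{eval}
If $w^k\to w$ in $\mD$, then $w^k_r\to w_r$ for $r=0$ and for every continuity
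point $r$ of $w$. For $\eta\in\cP(\mD)$, the set
$$
J(\eta):=\{r>0:\eta(w_r\ne w_{r-})>0\}
$$
is at most countable. If $\zeta^k\to\eta$ in $\cP(\mD)$, then
$\zeta^k_r\to\eta_r$ for every $r\notin J(\eta)$.
\end{proposition}

\end{document}
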